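\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial}

\title[Rigidity near the Fuchsian locus via an integral formula]{Rigidity of anti-de Sitter (2+1)-spacetimes near the Fuchsian locus via an integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Prosanov and Schlenker that, near the Fuchsian locus, the two boundary metrics parameterize globally hyperbolic compact anti-de Sitter (2+1)-spacetimes with strictly convex boundary, smooth or polyhedral. Infinitesimal rigidity follows from Stokes' theorem, and the nonlinear step needs only the contraction principle and elliptic regularity.
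\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Motivation}

A closed strictly convex surface in Euclidean 3-space has no nontrivial infinitesimal bendings. The classical proof of Weyl~\cite{Wey} and Blaschke~\cite{Bla} attaches to a bending a 2-form that is exact and has a sign, and concludes by Stokes' theorem.

Prosanov and Schlenker~\cite{PS} studied the corresponding question for anti-de Sitter spacetimes bounded by two convex spacelike surfaces. They proved that the boundary metrics determine such a spacetime near the Fuchsian locus. The difficulty is that the holonomy varies together with the surfaces, and they overcame it with the help of the solution of the Weyl problem in Minkowski spacetimes. The purpose of this paper is to show that the classical argument suffices. The 2-form is no longer exact, but its integral is the same on the two boundary components, while its signs on them are opposite.

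\subsection{Statement of the results}

Let $S$ be a closed oriented surface of genus $k\geq 2$, and let $M=S\times[-1,1]$. A \emph{GHC AdS structure} on $M$ is a globally hyperbolic Lorentzian metric of curvature $-1$ with spacelike convex boundary, for which $S\times\{1\}$ is the future boundary. It is \emph{Fuchsian} if its holonomy fixes a point of anti-de Sitter space.

Write $\ms M$ for the space of isotopy classes of such structures whose boundary is smooth with definite second fundamental form, and $\ms M_0$ for the Fuchsian ones. The topology is that of $C^\infty$-convergence of developing maps on compact sets. Write $\ms S$ for the space of isotopy classes of smooth metrics of curvature $<-1$ on $S$. The two boundary metrics define a map $\ms I:\ms M\to\ms S\times\ms S$.

\begin{thm}[Prosanov--Schlenker]
\label{main}
The map $\ms I$ sends some open neighborhood $U$ of $\ms M_0$ homeomorphically onto an open subset of $\ms S\times\ms S$ containing the diagonal.
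\end{thm}

Now fix nonempty finite sets $V_\pm\subset S\times\{\pm1\}\cong S$ and put $V=V_+\sqcup V_-$. The boundary is \emph{strictly polyhedral} if it is locally that of a convex polyhedron and is disjoint from the convex core. Let $\ms M(V)$ be the space of isotopy classes of GHC AdS structures with strictly polyhedral boundary and vertex set $V$, with the topology of locally uniform convergence of developing maps. Let $\ms M_0(V)$ be its Fuchsian locus. Let $\ms S(V_\pm)$ be the space of isotopy classes of hyperbolic cone-metrics on $S$ with singular set $V_\pm$ and all cone-angles $>2\pi$. The boundary metrics define $\ms I_V:\ms M(V)\to\ms S(V_+)\times\ms S(V_-)$.

\begin{thm}[Prosanov--Schlenker]
\label{mainp}
The map $\ms I_V$ sends some open neighborhood $U$ of $\ms M_0(V)$ homeomorphically onto an open subset of $\ms S(V_+)\times\ms S(V_-)$. When $V_+=V_-$, so that the diagonal is defined, this subset contains it.
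\end{thm}

Here isotopies fix $V$. If $V$ is allowed to move during an isotopy, as in~\cite{FP}, the spaces are replaced by spaces that they cover, and the proof is unchanged. Injectivity in the two theorems has the following meaning.

\begin{crl}
In either setting, let $m_1,m_2\in U$. A map $(M,m_1)\to(M,m_2)$ that is isotopic to the identity and isometric on $\pt M$ is isotopic to an isometry.
\end{crl}

\subsection{A word on the proofs}

A Fuchsian representation preserves an alternating form $\Omega$ on the Lie algebra $\g$ of Killing fields. An infinitesimal bending of an equivariant surface assigns a Killing field to each point of the surface, and so gives a map $\xi:\tilde S\to\g$. By Stokes' theorem, $\int_S\xi^*\Omega$ depends only on the variation of the holonomy. By convexity, this integral is negative for a nontrivial bending of the future boundary and positive for one of the past boundary. This is the proof of infinitesimal rigidity. For polyhedra the integral becomes a sum over the vertices.

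For the nonlinear step in the smooth case, we treat the metrics as parameters and the second fundamental forms as unknowns. No derivatives are lost, so the implicit function theorem in H\"older spaces applies, and the linearization is needed only at Fuchsian points.

Besides textbook analysis, basic Teichm\"uller theory and the standard description of these spacetimes, which goes back to Mess~\cite{Mes}, we use one result: a single metric has a unique Fuchsian realization (Theorem~\ref{fuchs}, due to Labourie--Schlenker and Fillastre). As in~\cite{PS}, it enters only at the end, to place the diagonal in the image and to glue the local inverses.

\subsection{Related results}

The proof in~\cite{PS} transfers the linearized problem to Minkowski space by the infinitesimal Pogorelov map. There it uses results of Smith~\cite{Smi}, Trapani--Valli~\cite{TV} and Bonsante--Seppi~\cite{BS} in the smooth case, and of Fillastre--Prosanov~\cite{FP} in the polyhedral case. In the smooth case it then extends infinitesimal rigidity to a neighborhood, using a theorem of Chen--Schlenker~\cite{CS}, and applies the Nash--Moser theorem. We keep the order of the steps of~\cite{PS} (infinitesimal, local, along the whole locus), but these tools are not needed.

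Prosanov--Schlenker--Smith~\cite{PSS} have recently proved that $\ms I$ is a global homeomorphism, which contains Theorem~\ref{main}. Their argument combines the Pogorelov map, a continuous extension of the deformation field to the ideal boundary, and a topological version of Vekua's rigidity argument. Our method does not give their theorem, since it needs the invariance of $\Omega$. For polyhedral boundary, Prosanov~\cite{Pro} proved existence in general and uniqueness for small metrics.

Several ingredients below are known. Arguments of Weyl--Blaschke type were used by Labourie--Schlenker~\cite{LS} and Schlenker~\cite{Sch} for a single surface whose holonomy is required to stay Fuchsian. These are the closest precedents, and Lemma~\ref{cone} is a form of the vertex inequality of~\cite{Wey} and~\cite[Theorem B]{Sch}. The invariant in Lemma~\ref{area} is a cup product, as in Goldman~\cite{Gol}. The Gauss--Codazzi equations were treated as an elliptic system of index $6k-6$ by Labourie~\cite{Lab} and Tamburelli~\cite{Tam}. What we add is the identification of Blaschke's integral with this cup product, which lets the holonomy vary in all directions.

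\medskip
\textbf{Notations.} The following symbols are used throughout.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$\Gamma$, $G$, $\g$ & $\pi_1S$, the group ${\rm SO}_0(2,2)$, its Lie algebra\\ \hline
$o$, $w$, $R$ & the Fuchsian fixed point, the coordinate along it, the reflection in $o^\perp$\\ \hline
$s$, $h$, $b$ & induced metric, second fundamental form, shape operator\\ \hline
$+$, $-$ & subscripts for the future and the past boundary\\ \hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Anti-de Sitter geometry}

We work in the quadric $\HH^{2,1}=\{x\in\R^{2,2}:\la x,x\ra=-1\}$, where $\la x,y\ra=x_1y_1+x_2y_2-x_3y_3-x_4y_4$. Identify the Lie algebra $\g$ of $G={\rm SO}_0(2,2)$ with $\Lambda^2\R^{2,2}$ by
\[(p\wedge q)z=\la q,z\ra p-\la p,z\ra q.\]
The adjoint action becomes the natural action on bivectors. Put
\[o=(0,0,0,1),\qquad w(z)=-\la z,o\ra=z_4,\qquad Rz=z-2w(z)o.\]
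The stabilizer $G_F$ of $o$ commutes with $R$. It preserves the hyperbolic plane $\HH^2=\HH^{2,1}\cap\{x_4=0,\ x_3>0\}$ and the domain
\[D=\{\cos t\cdot p+\sin t\cdot o:\ p\in\HH^2,\ |t|<\pi/2\}.\]
On $D$ the metric is $-dt^2+\cos^2t\,g_{\HH^2}$, and $w=\sin t$. We take $\pt_t$ to point to the future. Then
\begin{equation}
\label{wn}
w(n)>0\quad\text{for every future timelike vector $n$ tangent to $D$.}
\end{equation}
A spacelike surface with future unit normal $n$ is oriented by calling a tangent frame $(e_1,e_2)$ at $x$ positive if $\det(e_1,e_2,n,x)>0$. Immersions of $\tilde S$ are always assumed to preserve orientation.

\subsection{Representations and cocycles}

A representation $\Gamma\to G_F$ is \emph{Fuchsian} if it is the holonomy of an oriented hyperbolic structure on $S$. Let $\hat{\mc R}$ be the component of ${\rm Hom}(\Gamma,G)$ containing these, and let $\mc R=\hat{\mc R}/G$. We recall some standard facts~\cite{Gol,Mes}. Evaluation on generators $\gamma_1,\dots,\gamma_{2k}$ makes $\hat{\mc R}$ a submanifold of $G^{2k}$. The splitting $G/\{\pm1\}={\rm PSL}(2,\R)^2$ identifies $\mc R$ with the product of two copies of Teichm\"uller space, so $\dim\mc R=12k-12$. Conjugation by $R$ exchanges the two factors, and its fixed points in $\mc R$ are exactly the Fuchsian classes.

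A tangent vector to $\hat{\mc R}$ at $\rho$ is a \emph{cocycle} $\tau=\dot\rho\rho^{-1}:\Gamma\to\g$, that is, $\tau(\gamma\gamma')=\tau(\gamma)+\rho(\gamma)\cdot\tau(\gamma')$. It projects to zero in $T\mc R$ exactly when it is a \emph{coboundary}, $\tau(\gamma)=\eta-\rho(\gamma)\cdot\eta$. We call $\xi:\tilde S\to\g$ \emph{$\tau$-automorphic} if
\[\xi(\gamma p)=\rho(\gamma)\cdot\xi(p)+\tau(\gamma).\]
Adding a constant to $\xi$ changes $\tau$ by an arbitrary coboundary.

\subsection{Spacetimes with boundary}
\label{secbdry}

The following is part of the theory of Mess~\cite{Mes}; see also~\cite{BS2}. Each class $\rho\in\mc R$ is the holonomy of a unique maximal globally hyperbolic spacetime $N_\rho\cong S\times\R$. Every GHC AdS structure on $M$ embeds in one of these, and every equivariant spacelike immersion $\tilde S\to\HH^{2,1}$ develops a Cauchy surface of one of these. A past-convex and a future-convex Cauchy surface lie respectively in the future and in the past of the \emph{convex core}, which is the quotient of the convex hull of the limit set. If they miss the core, they bound a GHC AdS spacetime.

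A support plane of the core meets it in the convex hull of a set of ideal points. So a convex Cauchy surface that touches the core contains a complete geodesic. In particular, strictly convex smooth surfaces miss the core, and so do convex polyhedral surfaces whose lifts have compact faces.

Thus a point of $\ms M$ or $\ms M(V)$ amounts to a pair $(f_+,f_-)$ of a past-convex and a future-convex equivariant embedding of the appropriate kind, with conjugate holonomies, each taken up to $G$ and isotopy. The topologies agree as well. Restricting a developing map to the boundary is continuous. Conversely, if $(\rho,f_+,f_-)$ is perturbed, a partition of unity gives a nearby developing map with the new holonomy~\cite{CEG}, and a cut-off in a collar of $\pt M$ gives it the new boundary values.

If $\rho$ is Fuchsian, then $N_\rho=D/\rho$ and the core is $\HH^2/\rho$. We always develop Fuchsian structures into $D$. Then
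\begin{equation}
\label{wf}
w\circ f_+>0,\qquad w\circ f_-<0.
\end{equation}

\begin{thm}[Labourie--Schlenker~\cite{LS}; Fillastre~\cite{Fil}]
\label{fuchs}
Let $s$ be a smooth metric on $S$ of curvature $<-1$, or a singular hyperbolic cone-metric with all cone-angles $>2\pi$. Up to $G$, there is exactly one past-convex isometric embedding $f_s:(\tilde S,s)\to\HH^{2,1}$, respectively smooth or polyhedral, that is equivariant under a Fuchsian representation.
\end{thm}

By symmetry, $Rf_s$ is the unique future-convex one.

\subsection{Gauss--Codazzi equations and bendings}
\label{secgc}

Let $s$ be a metric on $S$ with Levi-Civita connection $\nabla$ and curvature $K_s$, and let $h=s(b\,\cdot,\cdot)$ be a symmetric form. Give the bundle $E=TS\oplus\R n\oplus\R x$ the metric $s\oplus(-1)\oplus(-1)$ and the metric connection
\[\bar\nabla_uv=\nabla_uv+h(u,v)n+s(u,v)x,\qquad \bar\nabla_un=bu,\qquad\bar\nabla_ux=u.\]
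This connection is flat exactly when the Gauss--Codazzi equations hold:
\[\mc G(s,h):=(\det b+K_s+1,\ d^\nabla h)=0.\]
In that case, in a parallel frame over $\tilde S$, the section $x$ is an equivariant immersion $f$ with future unit normal $n$ and fundamental forms $s,h$. This is the fundamental theorem of surfaces, which identifies smooth solutions homeomorphically with equivariant immersions up to $G$. Strict past-convexity means $h<0$, and strict future-convexity means $h>0$.

Fix such an $f$, with holonomy $\rho$. Fix also $p_0\in\tilde S$ and paths from $p_0$ to the points $\gamma_jp_0$. For any nearby pair $(s',h')$, flat or not, map $E_{p_0}$ to $E_{\gamma_jp_0}$ by the deck transformation and return by parallel transport along the chosen path. Identify $E_{p_0}$ with $\R^{2,2}$ by the frame given by $f$, orthonormalized for $s'$. This defines
\[H(s',h')\in G^{2k}.\]
If $\mc G(s',h')=0$, then $H(s',h')$ is the holonomy of the corresponding immersion. In particular, $H(s,h)=\rho$.

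Assume that $h$ is definite. A \emph{bending} of $f$ is a $C^1$ symmetric form $\dot h=s(\dot b\,\cdot,\cdot)$ in the kernel of
\begin{equation}
\label{lin}
\pt_h\mc G(\dot h)=\big(\det b\cdot{\rm tr}(b^{-1}\dot b),\ d^\nabla\dot h\big).
\end{equation}
We identify tangent vectors to $\tilde S$ with their images under $df$.

\begin{lm}
\label{killing}
For a bending $\dot h$, the derivative $\pt_hH(\dot h)$ is a cocycle $\tau$, and there is a $\tau$-automorphic map $\xi:\tilde S\to\g$ with $d\xi(u)=n\wedge\dot bu$.
\end{lm}

\begin{proof}
Put $\theta(u)=n\wedge\dot bu$. The formulas for $\bar\nabla$ give
\[d\theta(u,v)=(bu\wedge\dot bv+\dot bu\wedge bv)+n\wedge d^\nabla\dot b(u,v)+\big(s(u,\dot bv)-s(v,\dot bu)\big)\,n\wedge x.\]
The first term is $\det b\cdot{\rm tr}(b^{-1}\dot b)\,u\wedge v$, so all three terms vanish. Since $\theta$ is $\rho$-equivariant, $\xi(p)=\int_{p_0}^p\theta$ is automorphic for the cocycle $\tau(\gamma)=\xi(\gamma p_0)$.

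In the trivialization given by $f$, the connection of $(s,h+\varepsilon\dot h)$ is $d+\varepsilon\theta$. Its parallel transport from $\gamma_jp_0$ back to $p_0$ is $1+\varepsilon\tau(\gamma_j)+O(\varepsilon^2)$. So the derivative of the $j$-th component of $H$ is $\tau(\gamma_j)\rho(\gamma_j)$.
\end{proof}

\section{Infinitesimal rigidity}

In this section we prove the following.

\begin{prop}
\label{infrig}
Let $(f_+,f_-)\in\ms M_0$, and let $\dot h_\pm$ be bendings of $f_\pm$ whose cocycles differ by a coboundary. Then $\dot h_+=\dot h_-=0$.
\end{prop}

\subsection{The area of a cocycle}

Define a bilinear form on $\g$ by
\[\Omega(p\wedge q,\ p'\wedge q')=\tfrac12\det(p,q,Rp',Rq').\]
It is alternating because $R^2=1$ and $\det R=-1$. It is $G_F$-invariant because $G_F$ commutes with $R$. Substituting $Rz=z-2w(z)o$ gives
\begin{equation}
\label{omega}
\Omega(z\wedge p,\ z\wedge q)=w(z)\det(p,q,z,o).
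\end{equation}

View $\Omega$ as a constant 2-form on $\g$. Let $\rho$ be Fuchsian, and let $\xi:\tilde S\to\g$ be continuous, piecewise $C^1$ and $\tau$-automorphic. Then $\xi^*\Omega$ descends to $S$.

\begin{lm}
\label{area}
The number $\mc A(\tau)=\int_S\xi^*\Omega$ depends only on $\tau$.
\end{lm}

\begin{proof}
Fix a smooth $\tau$-automorphic map $\xi_0$, built with a partition of unity. Then $\xi-\xi_0$, $d\xi$ and $d\xi_0$ are all $\rho$-equivariant. Hence the 1-form $\lambda=\frac12\Omega(\xi-\xi_0,\ d\xi+d\xi_0)$ descends to $S$. As $d\lambda=\xi^*\Omega-\xi_0^*\Omega$, Stokes' theorem gives the claim.
\end{proof}

\subsection{The integral formula}

\begin{lm}
\label{formula}
If $f$ is equivariant under a Fuchsian representation and $\dot h$ is a bending of $f$ with cocycle $\tau$, then
\[\mc A(\tau)=\int_Sw(f)\,w(n)\,\det\dot b\ d{\rm area}_s.\]
\end{lm}

\begin{proof}
Take $\xi$ from Lemma~\ref{killing} and a positive orthonormal tangent frame $(e_1,e_2)$. The basis $(e_1,e_2,n,f)$ has determinant $1$, and the last coordinate of $o$ in it is $w(f)$. By~\eqref{omega},
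\[\xi^*\Omega(e_1,e_2)=w(n)\det(\dot be_1,\dot be_2,n,o)=w(n)\,w(f)\det\dot b.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{infrig}]
Let $\tau_\pm$ be the two cocycles. Adding a constant to $\xi$ does not change $\xi^*\Omega$, so $\mc A(\tau_+)=\mc A(\tau_-)$. The symmetric form $\dot h_\pm$ is traceless with respect to the definite form $h_\pm$. Hence $\det\dot b_\pm\leq0$, with equality only where $\dot h_\pm=0$. By Lemma~\ref{formula}, \eqref{wn} and~\eqref{wf},
\[\mc A(\tau_+)\leq0\leq\mc A(\tau_-).\]
So both integrals vanish, and $\dot h_\pm=0$.
\end{proof}

\section{Rigidity near the Fuchsian locus}

\subsection{Local homeomorphism}

\begin{prop}
\label{loc}
The map $\ms I$ is a local homeomorphism at every point of $\ms M_0$.
\end{prop}

We first remove the isotopies. By Earle--Eells~\cite{EE}, the smooth conformal structures on $S$ form a trivial principal ${\rm Diff}_0(S)$-bundle over Teichm\"uller space. Fix a continuous section. Each metric is carried by a unique element of ${\rm Diff}_0(S)$, depending continuously on the metric, to one whose conformal class lies on the section. This identifies $\ms S$ with a subspace of the space of smooth metrics; in particular, $\ms S$ is metrizable. By Sections~\ref{secbdry} and~\ref{secgc}, $\ms M$ becomes the space of smooth quadruples $(s_+,s_-,h_+,h_-)$ with
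\[s_\pm\in\ms S,\qquad h_+<0<h_-,\qquad\mc G(s_\pm,h_\pm)=0,\]
and with conjugate holonomies. The map $\ms I$ forgets $h_\pm$.

\begin{proof}[Proof of Proposition~\ref{loc}]
Let $(s_\pm,h_\pm)\in\ms M_0$ have holonomy $\rho$, and let $H_\pm$ be the maps of Section~\ref{secgc} for its two embeddings. Compose the projection $\hat{\mc R}\to\mc R$ with a chart, and extend the result to a smooth map $\chi$ from a neighborhood of $\rho$ in $G^{2k}$ to $\R^{12k-12}$. Near the given point, $\ms M$ is defined by the vanishing of
\[\mc F(s'_\pm,h'_\pm)=\Big(\mc G(s'_+,h'_+),\ \ \mc G(s'_-,h'_-),\ \ \chi H_+(s'_+,h'_+)-\chi H_-(s'_-,h'_-)\Big).\]
Fix $0<\alpha<1$. Take $s'_\pm\in C^{3,\alpha}$ and $h'_\pm\in C^{1,\alpha}$, and let $\mc G$ take values in $C^{1,\alpha}\times C^{0,\alpha}$. Solutions of linear ODEs depend smoothly on the coefficients, so $\mc F$ is a smooth map between open sets of Banach spaces. Let $\mc L$ be its derivative in $(h'_+,h'_-)$ at the given point.

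\emph{The operator $\mc L$ is invertible.} It is injective by Lemma~\ref{killing} and Proposition~\ref{infrig}. To find its index, write $\dot h=\varphi h+\dot h_0$ with $\dot h_0$ traceless for $h$. The operator~\eqref{lin} becomes block triangular. One diagonal block is the isomorphism $\varphi\mapsto2\det b\cdot\varphi$ of $C^{1,\alpha}$, and the other is $\dot h_0\mapsto d^\nabla\dot h_0$. The forms $\dot h_0$ are the real parts of quadratic differentials for the conformal structure of $h$. Up to a bundle isomorphism and a term of order zero, $d^\nabla$ acts on them as $\bar\pt$. By Riemann--Roch, \eqref{lin} is therefore Fredholm of real index $6k-6$. The index of $\mc L$ is $2(6k-6)-(12k-12)=0$.

By the implicit function theorem, the zero set of $\mc F$ is locally the graph of a continuous map $(s'_+,s'_-)\mapsto(h'_+,h'_-)$ from $C^{3,\alpha}$ to $C^{1,\alpha}$.

\emph{This map preserves smoothness and is $C^\infty$-continuous.} In local coordinates $y$, the Gauss equation expresses $h'_{22}$ through $u=(h'_{11},h'_{12})$, because $h'_{11}\neq0$. The Codazzi equation then takes the form
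\[A^1(y,u)\,\pt_1u+A^2(y,u)\,\pt_2u=B(y,u),\]
with coefficients depending smoothly on $u$ and on the 3-jet of $s'$. This system is elliptic, since its symbol is the Cauchy--Riemann symbol found above. Let $s'$ be smooth. If $u\in C^{l,\alpha}$ with $l\geq1$, then the coefficients are $C^{l,\alpha}$, and interior Schauder theory~\cite{DN} gives $u\in C^{l+1,\alpha}$ with an estimate. So $h'$ is smooth. Moreover, along a $C^\infty$-convergent sequence of metrics the forms $h'_\pm$ converge in $C^{1,\alpha}$ and are bounded in every $C^{l,\alpha}$, so they converge in $C^\infty$.

Restricting this map to $\ms S\times\ms S$ gives the required local inverse of $\ms I$.
\end{proof}

\subsection{Proof of the main result}
\label{secglue}

It remains to glue the local inverses. We use the standard argument for extending a section of a sheaf; compare~\cite[II.3.3]{God}.

\begin{lm}
\label{glue}
Let $I:X\to Y$ be a continuous map to a metrizable space, and let $A\subset X$. Suppose that $I$ is a local homeomorphism at each point of $A$ and that $I|_A$ is a homeomorphism onto $I(A)$. Then $I$ sends an open neighborhood of $A$ homeomorphically onto an open set.
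\end{lm}

\begin{proof}
Since $(I|_A)^{-1}$ is continuous, we can cover $I(A)$ by open sets $Y_j$ carrying local inverses $\sigma_j$ of $I$, with open images, that agree with $(I|_A)^{-1}$ on $Y_j\cap I(A)$. Let $C_j\subset Y_j$ be the supports of a locally finite partition of unity on $Y'=\bigcup Y_j$. The set where two local inverses agree is open. So
\[Z=\bigcup_{i,j}\{y\in C_i\cap C_j:\ \sigma_i(y)\neq\sigma_j(y)\}\]
is closed in $Y'$, and it misses $I(A)$. On $Y'\setminus Z$ the maps $\sigma_j|_{C_j}$ combine into a continuous open right inverse of $I$. Its image is the required neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{fuchs}, a Fuchsian structure with boundary metrics $(s_+,s_-)$ can only be $(f_{s_+},Rf_{s_-})$, and $(f_s,Rf_s)$ is a Fuchsian structure for every $s$. So $\ms I|_{\ms M_0}$ is injective and its image contains the diagonal. By Proposition~\ref{loc} and Lemma~\ref{glue}, it is enough to show that $s\mapsto f_s$ is continuous.

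The involution $\iota(f_+,f_-)=(Rf_-,Rf_+)$ of $\ms M$ exchanges the boundary metrics and fixes $m=(f_s,Rf_s)$. For $s'$ near $s$, Proposition~\ref{loc} gives a unique $m'$ near $m$ with $\ms I(m')=(s',s')$, and $m'$ is continuous in $s'$. By uniqueness, $\iota(m')=m'$. The holonomy class of $m'$ is therefore fixed by $R$, hence Fuchsian. So $m'=(f_{s'},Rf_{s'})$, which proves the continuity.
\end{proof}

\section{Spacetimes with polyhedral boundary}

\subsection{Configurations of vertices}

Let $m\in\ms M(V)$. Its universal cover develops onto the convex hull of its vertices, and its faces are compact convex hyperbolic polygons; see~\cite[Section 3.4.5]{Pro}. So $m$ is described by its \emph{configuration}: the holonomy and the position of one lift of each vertex, taken modulo $G$. Configurations form a manifold of dimension $12k-12+3|V|$. The metrizable manifold $\ms S(V_+)\times\ms S(V_-)$ has the same dimension. Its charts are given by the edge lengths of geodesic triangulations.

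Consider the finitely many triangulations $T$ of $\pt M$ obtained by adding diagonals to the faces of $m$. For a configuration $c$ near $m$, let $\Sigma_T(c)$ be the pair of equivariant spacelike simplicial surfaces with combinatorics $T$ and vertices given by $c$. Their induced metrics define a smooth map $c\mapsto I_T(c)\in\ms S(V_+)\times\ms S(V_-)$.

For every $c$ near $m$, some $\Sigma_T(c)$ is convex. To see this, replace each face by the outer side of the convex hull of its displaced vertices, and triangulate. The result is convex along the diagonals by construction, and strictly convex along the old edges by continuity. Hence all points of $V$ remain vertices and all faces remain compact. By Section~\ref{secbdry}, the two surfaces bound a structure in $\ms M(V)$ close to $m$. Thus configurations give a chart of $\ms M(V)$ around $m$. A small ball in this chart is covered by the closed sets $B_T=\{c:\Sigma_T(c)\text{ is convex}\}$, and $\ms I_V=I_T$ on $B_T$.

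The next lemma rests on a familiar observation; compare~\cite[Lemma 2.13]{FP}.

\begin{lm}
\label{lip}
The differential $L=d_mI_T$ does not depend on $T$. In charts, for every $\varepsilon>0$, the map $\ms I_V-L$ is $\varepsilon$-Lipschitz on a ball around $m$.
\end{lm}

\begin{proof}
Use the chart given by one of the triangulations. The coordinates of $I_T(c)$ are then intrinsic distances between vertices within the displaced, possibly folded, faces. Orthogonal projection of a displaced face to the plane of the original face changes lengths by a factor $1+O(|c-m|^2)$. So, to first order, the coordinates are the distances between the projected vertices. These do not depend on $T$.

On a small ball each $I_T-L$ is now $\varepsilon$-Lipschitz. The sets $B_T$ form a finite closed cover, so any segment in the ball can be cut into finitely many pieces, each with both endpoints in a single $B_T$. Summing over the pieces gives the second claim.
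\end{proof}

\begin{prop}
\label{infrigp}
If $m\in\ms M_0(V)$, then $L$ is injective.
\end{prop}

Before proving this, we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{mainp}]
The dimensions agree, so $L$ is invertible at each point of $\ms M_0(V)$. By Lemma~\ref{lip} and the contraction principle, $\ms I_V$ is a local homeomorphism there. This holds for every $V$. Applying the involution argument of Section~\ref{secglue} to the vertex sets $V_+\sqcup V_+$ and $V_-\sqcup V_-$ shows that $s\mapsto f_s$ is continuous on $\ms S(V_+)$ and on $\ms S(V_-)$. So $\ms I_V|_{\ms M_0(V)}$ has the continuous inverse $(s_+,s_-)\mapsto(f_{s_+},Rf_{s_-})$ on its image, and Lemma~\ref{glue} applies. If $V_+=V_-$, the structures $(f_s,Rf_s)$ cover the diagonal.
\end{proof}

\subsection{Infinitesimal rigidity}

The following lemma takes the place of the inequality $\det\dot b\leq0$. Indices are taken modulo $d$.

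\begin{lm}
\label{cone}
Let $C\subset\R^3$ be a convex polyhedral cone containing no line. Let $e_1,\dots,e_d$ span distinct rays of $\pt C$, listed in cyclic order and including all edges of $C$. Let $\nu$ be interior to $C$ or to $-C$, with $\det(e_j,e_{j+1},\nu)>0$ for all $j$. If $y_1,\dots,y_d$ is a closed polygon with $y_j-y_{j-1}=\omega_je_j$, then
\[Q(\nu):=\sum_j\det(y_{j-1},y_j,\nu)\leq0,\]
with equality only if all $\omega_j$ vanish.
\end{lm}

\begin{proof}
Changing the signs of all $e_j$ and $y_j$ if necessary, assume that $\nu\in C$. Then $\nu$ is a combination of all the edges of $C$ with positive coefficients. Since $Q$ is linear, we evaluate it on an edge, which we may number $e_d$. Translating the polygon does not change $Q$, so assume that $y_0=y_d=0$.

Choose a linear form $X$ that vanishes on $e_d$ and is positive on the other $e_j$. Choose $Y$ with $\det(\cdot,\cdot,e_d)=X\wedge Y$, and put $t_j=Y(e_j)/X(e_j)$ for $1\leq j\leq d-1$. By convexity,
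\[X(e_j)X(e_{j+1})(t_{j+1}-t_j)=\det(e_j,e_{j+1},e_d)\geq0\qquad(1\leq j\leq d-2).\]
The numbers $X_j=X(y_j)$ and $Y_j=Y(y_j)$ vanish for $j=0$ and $j=d-1$. Summation by parts gives
\[Q(e_d)=\sum_{j=1}^{d-1}(X_j+X_{j-1})(Y_j-Y_{j-1})=\sum_{j=1}^{d-1}t_j(X_j^2-X_{j-1}^2)=-\sum_{j=1}^{d-2}(t_{j+1}-t_j)X_j^2\leq0.\]

Suppose that $Q(\nu)=0$, so that $Q$ vanishes on every edge. In the notation above, $X_j=0$ whenever $e_d$ is outside the plane of $e_j,e_{j+1}$. The admissible forms $X$ span the annihilator of $e_d$, so in this case $y_j\in\R e_d$. It follows that $\omega_j=0$ whenever some edge $e$ of $C$ lies in no face containing $e_j$, for then $\omega_je_j=y_j-y_{j-1}\in\R e$. Such an $e$ exists unless $C$ has exactly three edges and $e_j$ is one of them. In that case the relation $\sum\omega_je_j=0$ involves only three independent vectors, so their coefficients vanish too.
\end{proof}

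\begin{proof}[Proof of Proposition~\ref{infrigp}]
Fix $T$. A vector in $\ker L$ consists of a cocycle $\tau$ and velocities $\dot x$ of the vertices $x$ of the two lifted surfaces. The velocity of $\rho(\gamma)x$ is $\rho(\gamma)\dot x+\tau(\gamma)\rho(\gamma)x$, and all edge lengths of $T$ are stationary. Each triangle $\Delta$ therefore moves by a unique Killing field $\xi_\Delta\in\g$, and $\xi_{\gamma\Delta}=\rho(\gamma)\cdot\xi_\Delta+\tau(\gamma)$. Place these values at the vertices of the dual cellulation. Extend them affinely over its edges and by equivariant coning over its cells. We obtain two $\tau$-automorphic maps $\xi_\pm:\tilde S\to\g$, one for each boundary component.

We compute the integral of $\xi_\pm^*\Omega$ over the cell dual to a vertex $x$. Let $e_1,\dots,e_d\in T_x\HH^{2,1}$ be the directions of the edges of $T$ at $x$, in positive cyclic order. Let $\xi_j$ be the Killing field of the triangle between $e_j$ and $e_{j+1}$. The difference $\xi_j-\xi_{j-1}$ annihilates $x$ and $e_j$, so it equals $\omega_j\,{*}(x\wedge e_j)$ for some $\omega_j\in\R$, where $*$ is the Hodge star of $\R^{2,2}$. Hence
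\[\xi_j=\xi_0+{*}(x\wedge y_j)\]
for a closed polygon $(y_j)$ in $T_x\HH^{2,1}$ with $y_j-y_{j-1}=\omega_je_j$. On bivectors, $*$ preserves the wedge product and anticommutes with $R$, so $\Omega({*}\eta,{*}\zeta)=-\Omega(\eta,\zeta)$. By~\eqref{omega}, the integral over the cell is
\[\frac12\sum_j\Omega(\xi_{j-1}-\xi_0,\ \xi_j-\xi_0)=\frac{w(x)}2\sum_j\det(y_{j-1},y_j,\nu,x),\qquad\nu=o-w(x)x.\]

The vector $\nu=\cos t\cdot\pt_t$ is future timelike. As the boundary is spacelike, $\nu$ or $-\nu$ is interior to the tangent cone of $M$ at $x$, and $\det(e_j,e_{j+1},\nu,x)>0$. This cone contains no line because $x$ is a vertex. By Lemma~\ref{cone}, applied in $T_x\HH^{2,1}$ with the volume form $\det(\cdot,\cdot,\cdot,x)$, the last sum is negative unless all $\omega_j$ vanish.

Sum over $V_+$ and over $V_-$. By~\eqref{wf},
\[\int_S\xi_+^*\Omega\leq0\leq\int_S\xi_-^*\Omega.\]
By Lemma~\ref{area}, both integrals equal $\mc A(\tau)$, so both are zero. Hence all $\omega_j$ vanish at all vertices, and $\xi_+$ and $\xi_-$ are constant. Their difference is fixed by $\rho(\Gamma)$. It is zero, since $\g\cong\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(2,\R)$ has no nonzero vector fixed by a Fuchsian representation. So the whole deformation is induced by one Killing field, and it is zero as a tangent vector to the space of configurations.
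\end{proof}

\end{document}
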